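\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\var}{\mathit{var}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\Cov}{\mathit{Cov}}
\newcommand{\Adj}{\mathit{Adj}}
\newcommand{\Num}{\mathit{Num}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\suc}{\mathit{suc}}
\newcommand{\Con}{\mathbf{C}}
\newcommand{\DB}{\mathcal{D}}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sB}{\mathfrak{B}}
\newcommand{\sF}{\mathfrak{F}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\ov}{\overline}

\title{Deciding and Querying Loosely Guarded Clauses\\ of Arbitrary Depth Using Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a set of clauses entails a union of Boolean conjunctive queries. Zheng and Schmidt solved it by resolution for the Horn loosely guarded fragment, and their method was later extended to other function-free guarded fragments. We give a resolution decision procedure for a larger class, the \emph{positively guarded clauses}. In these clauses each positive literal is weakly covering and loosely guarded. Negative literals are arbitrary and term depth is unrestricted, so both the theory and the query may contain nested function symbols. The procedure runs in optimal, doubly exponential time and produces a data-independent disjunctive Datalog rewriting. We prove that the class has the finite model property, so the procedure also answers queries over finite models. Equality can be added if positive literals and equations are shallow and guarded. Finally, we show that a single clause violating the covering condition, the guard condition or the shallowness of equations can make the problem undecidable.
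\end{abstract}

\section{Introduction}
Ontology-based data access asks whether a theory $\Sigma$ and a database $\DB$ entail a Boolean conjunctive query (BCQ) $q$. For a theorem prover, this is the question whether $\Sigma\cup\DB\cup\{\lnot q\}$ is unsatisfiable. Resolution decides the loosely guarded fragment (LGF) \cite{GdN99,dNdR03}, which contains many ontology languages. However, $\lnot q$ need not be loosely guarded, so these procedures do not answer queries.

Zheng and Schmidt \cite{ZS20} gave a resolution procedure that answers BCQs over Horn LGF, and answers star and cloud queries over LGF. They later handled unions of BCQs over all of LGF and the clique-guarded fragment \cite{ZS23}. Zheng's thesis \cite{Z21} extends the approach to the clique-guarded negation fragment (CGNF), whose satisfiability problem is 2EXPTIME-complete \cite{BtCS15}.

In these fragments function symbols arise only from Skolemisation, and the procedures rely on this. In \cite{ZS23}, queries are function-free, terms are not nested, and all compound terms of a clause have the same argument sequence. This excludes even some of the loosely guarded clauses of \cite{ZS20}. De Nivelle and de Rijke \cite{dNdR03} allow nested terms, but do not treat queries. One cannot simply replace functions by relations, since the guarded fragment with functionality axioms is undecidable \cite{G99}.

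We remove all these restrictions, and impose conditions on positive literals only. The following example shows the difficulty.

\begin{example}\label{ex:main}
Consider a guarded clause $C$ and a negated query $Q$:
\begin{align*}
C&=\lnot G(x,y)\lor P(g(x,y))\lor R(f(g(x,y)),g(y,x)),\\
Q&=\lnot R(z_1,z_2)\lor\lnot R(z_2,z_3).
\end{align*}
Their resolvent $\lnot G(x,y)\lor P(g(x,y))\lor\lnot R(g(y,x),z_3)$ has no guard, and its compound terms miss $z_3$. The invariants that bound the depth and the number of variables of derived clauses are lost.
\end{example}

Like the `MAXVAR' technique of \cite{dNdR03,GdN99} and the top variable technique of \cite{ZS20}, our procedure resolves first on the variable that receives the deepest term. Unlike them, it does not look for this variable during saturation. We distinguish cases on the top variable in advance, and in each case eliminate that variable, as in bucket elimination \cite{D99}. This turns queries and loose guards into guarded clauses and a fixed set of \emph{star rules}, whose shape resembles the star queries of \cite{ZS20}. Every clause derived afterwards has a single guard, and no query clause or new symbol is created during saturation. The side condition on star rules is an ordering constraint; such constraints were used for transitive guards in \cite{KdN04}.

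Disjunctive Datalog rewritings are known for relational guarded logics \cite{BtCLW14}, and \cite{K19} computes them by resolution for quantifier-free queries. The finite model property is also known in the relational setting \cite{G99,H02,BGO14,BtCS15,F26}. Our finite model construction takes from \cite{R11,BGO14} the idea of truncating suitably coloured terms. The additional task here is to interpret nested function symbols on the truncated terms.

Our contributions are:
\begin{itemize}
\item A worst-case optimal resolution decision procedure for positively guarded clauses (Theorem~\ref{thm:decide}). It answers arbitrary unions of BCQs over them, with optimal data complexity (Theorem~\ref{thm:query}). To our knowledge, even decidability was not known.
\item The finite model property for this class (Theorem~\ref{thm:fmp}).
\item An extension of the decision procedure and the finite model property to shallow clauses with equality, which covers CGNF (Theorem~\ref{thm:eq}).
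\item Undecidability results for relaxations of each condition (Theorem~\ref{thm:limits}).
\end{itemize}

\section{Preliminaries}
We use the standard notions of clausal logic \cite{BG01}. Clauses are multisets of literals. Signatures are finite, the set $\Con$ of constants is non-empty, and function symbols have positive arity. There is no equality before Section~\ref{sec:eq}. The \emph{terms of} an expression $E$ include all subterms, and $\var(E)$ is its set of variables.

The \emph{depth} $\dep(t)$ is $0$ for a variable or a constant, and $\dep(f(t_1,\dots,t_l))=1+\max_i\dep(t_i)$. Terms of positive depth are \emph{compound}. The depth of a literal, a clause or a set of terms is the largest depth of its terms, with $\max\emptyset=0$. An expression of depth $0$ is \emph{flat}. The \emph{breadth} of a term is the maximum, over $j\ge1$, of the number of its distinct subterms of depth $j$. The breadth of a clause is the largest breadth of one of its terms.

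An expression $E$ is \emph{covering} if $\var(t)=\var(E)$ for every compound term $t$ of $E$. It is \emph{weakly covering} \cite{FLTZ93} if this holds for every non-ground compound term. For a covering compound term $t$ and any substitution $\theta$, induction on $t$ gives
\begin{equation}\label{eq:depth}
\dep(t\theta)=\dep(t)+\max_{x\in\var(t)}\dep(x\theta).
\end{equation}
Hence a term or literal of a non-flat covering expression $E$ is deepest in $E$ iff its instance is deepest in $E\theta$.

A \emph{BCQ} is an existentially closed conjunction of atoms with arbitrary terms as arguments. A \emph{database} is a finite set of flat ground atoms. The \emph{width} of a finite clause set is the least $w\ge2$ that bounds all arities and the number of distinct terms of each clause. A structure is \emph{free} if distinct constants denote distinct elements and no value of a function is denoted by a constant. Herbrand interpretations are free.

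\section{Positively Guarded Clauses}
Two variables, possibly equal, are \emph{siblings} in a clause $C$ if both are arguments of one atom or one compound term occurring in a negative literal of $C$.

\begin{definition}
A clause $C$ is \emph{positively guarded (PG)} if, for every positive literal $A$ of $C$,
\begin{enumerate}
\item $A$ is weakly covering, and
\item any two variables of $A$, possibly equal, are siblings in $C$.
\end{enumerate}
\end{definition}

All ground clauses and all negative clauses are PG. Thus query answering over PG clauses is a special case of PG satisfiability. The loosely guarded clauses of \cite{dNdR03,ZS20,ZS23}, in which every variable occurs in a guard, are PG. So are Skolemised frontier-guarded existential rules \cite{BLMS11}. A clause in none of these classes is
\[
\lnot R(x,y)\lor\lnot P(g(y,z))\lor\lnot R(f(z),f(f(u)))\lor R(f(g(x,y)),g(y,x))\lor R(z,f(g(z,y))).
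\]
It is PG because $x,y$ are siblings and $y,z$ are siblings. The transitivity clause is not PG.

\section{The Resolution Calculus}
The calculus works on two kinds of clauses, which are kept apart.

\begin{definition}
A \emph{guarded clause} is a covering clause that is ground or has a flat negative literal, called a \emph{guard}, containing all its variables.
\end{definition}

\begin{definition}[Star Rule]
A \emph{star rule} is a flat clause $\lnot A_1\lor\dots\lor\lnot A_p\lor J$ with a marked variable $z$, its \emph{centre}. Here $p\ge1$, the centre occurs in every $A_i$, and $J$ is an atom whose variables occur in $A_1,\dots,A_p$. A ground instance under $\theta$ is a \emph{top instance} if $\dep(z\theta)\ge\dep(y\theta)$ for all variables $y$ of the rule.
\end{definition}

In a non-flat guarded clause the deepest literals are \emph{eligible}. In a flat non-ground guarded clause one fixed guard is eligible. In a flat ground clause nothing is eligible. In the following rules the premises are variable-disjoint, and all premises other than the star rule are guarded clauses.

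\medskip\noindent
\textbf{Factoring:} $D\lor A\lor B$ derives $(D\lor A)\sigma$, where the positive literals $A,B$ are eligible and $\sigma$ is their most general unifier (mgu).

\medskip\noindent
\textbf{Resolution:} $D\lor B$ and $\lnot A\lor D'$ derive $(D\lor D')\sigma$, where $B$ and $\lnot A$ are eligible and $\sigma$ is the mgu of $A$ and $B$.

\medskip\noindent
\textbf{Star resolution:} $D_1\lor B_1,\dots,D_p\lor B_p$ and a star rule $\lnot A_1\lor\dots\lor\lnot A_p\lor J$ derive $(D_1\lor\dots\lor D_p\lor J)\sigma$, where i) each $B_i$ is eligible, ii) wherever $A_i$ has the centre as an argument, $B_i$ has one of its deepest arguments, and iii) $\sigma$ is the simultaneous mgu of the pairs $A_i,B_i$.

\medskip
Duplicate literals in conclusions are merged. A set is \emph{saturated} if every conclusion is a tautology or a variant of a guarded clause in the set. The three rules are clearly sound.

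\section{The Decision Procedure}
Fix a finite set $N$ of PG clauses. We translate it in two stages and then saturate.

\subsection{Normal Form Translation PG-Trans}
A \emph{generating clause} is a guarded clause $\lnot G\lor A$ in which $G$ is a flat atom and $A$ is a non-flat atom. Let $K$ be the set of ground terms of $N$. For each function symbol $f$ take a fresh predicate symbol $F_f$, which stands for the graph of $f$. The translation \emph{PG-Trans} has three steps.
\begin{enumerate}
\item[i)] Replace each non-flat positive literal $A$, with variables $\ov x$, by a fresh atom $H_A(\ov x)$. Add the clause $\lnot H_A(\ov x)\lor A$. Add $\lnot H_A(\ov x)\lor F_f(f(\ov s),\ov s)$ for each non-ground compound term $f(\ov s)$ of $A$. Add the unit clause $F_f(f(\ov g),\ov g)$ for each compound $f(\ov g)\in K$.
\item[ii)] Flatten the negative literals. Let $v_t$ be a fresh variable if $t$ is compound, and $v_t=t$ otherwise. Replace $\lnot P(t_1,\dots,t_l)$ by $\lnot P(v_{t_1},\dots,v_{t_l})$. For each compound term $t=f(s_1,\dots,s_k)$ of the old literal, add $\lnot F_f(v_t,v_{s_1},\dots,v_{s_k})$ to the clause.
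\item[iii)] Take a fresh constant $\hat g$ for each compound $g\in K$, and let $\hat c=c$ for constants. Let $\widehat E$ result from $E$ by replacing each maximal occurrence of a term $g\in K$ by $\hat g$. Replace each clause $C$ added in i) by the clauses $\widehat{C\theta}$, where $\theta$ is the identity or maps $\var(C)$ into $K$.
\end{enumerate}
Call the result $N'$. Step ii) preserves siblings, so $N'$ consists of flat PG clauses and generating clauses.

\begin{lemma}\label{lem:trans}
Every model of $N$ expands to a model of $N'$. Every free model $\sB$ of $N'$ yields a model $\sA$ of $N$ with the same relations and constants and one more element.
\end{lemma}
\begin{proof}
For the first claim, interpret $H_A(\ov x)$ as $A$, $F_f$ as the graph of $f$, and $\hat g$ as $g$.

For the second, add an element $*$ that occurs in no relation. Define $f^{\sA}(\ov a)$ by the first case that applies:
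\begin{enumerate}
\item[(a)] it is $\hat g$ if $g=f(g_1,\dots,g_k)\in K$ and $\ov a=(\hat g_1,\dots,\hat g_k)$;
\item[(b)] it is $f^{\sB}(\ov a)$ if $\ov a$ lies in $\sB$ and $F_f(f^{\sB}(\ov a),\ov a)$ holds;
\item[(c)] it is $*$ otherwise.
\end{enumerate}
Each $g\in K$ then denotes $\hat g$, and $f^{\sA}(\ov a)\ne*$ implies $F_f(f^{\sA}(\ov a),\ov a)$.

Take an assignment that falsifies all negative literals of a clause of $N$ in $\sA$. No term of these literals has value $*$. Giving $v_t$ the value of $t$ therefore falsifies the negative literals of the flattened clause in $\sB$. So one of its positive literals is true. We are done unless this literal is some $H_A(\ov x)$.

In that case let $\ov a$ be the value of $\ov x$. If possible, choose $\theta$ mapping $\ov x$ into $K$ with $\ov a=\widehat{\ov x\theta}$. Otherwise let $\theta$ be the identity. We show by induction that each term $t$ of $A$ has in $\sA$ the value that $\widehat{t\theta}$ has in $\sB$. This is clear if $t$ is a variable or $t\theta\in K$. Otherwise $t=f(\ov s)$ is non-ground and $\widehat{t\theta}=f(\widehat{\ov s\theta})$. Suppose that case (a) applies. By freeness no $\widehat{s_i\theta}$ is compound. If $\theta$ maps into $K$, it follows that $t\theta\in K$. If not, all of $\ov x$ are arguments of $t$, so $\theta$ could have been chosen to map into $K$. Both are contradictions. Hence case (b) applies, by the clause for $F_f$ from steps i) and iii). This completes the induction. Since $\widehat{A\theta}$ is true in $\sB$, the literal $A$ is true in $\sA$.
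\end{proof}

\subsection{Eliminating Top Variables with Star-Trans}
Let $C$ be a flat PG clause that is not guarded. For $z\in\var(C)$ write $C=C_z^-\lor C_z^+\lor C'$, where $C_z^-$ and $C_z^+$ consist of the negative and the positive literals containing $z$. Let $\ov y$ list the variables of $C_z^-$ other than $z$. Since $C$ is PG, $C_z^-$ is non-empty and all variables of $C_z^+$ are among $z,\ov y$.

\emph{Star-Trans} replaces $C$ by the following clauses, for \emph{every} $z\in\var(C)$, with fresh symbols $J,U,V$ for each $z$:
\begin{align}
&C_z^-\lor J(z,\ov y)\qquad\text{(a star rule with centre $z$)},\label{s1}\\
&\lnot J(z,\ov y)\lor U(\ov y),\label{s2}\\
&\lnot J(z,\ov y)\lor\lnot V(\ov y)\lor C_z^+,\label{s3}\\
&\lnot U(\ov y)\lor C'\lor V(\ov y).\label{s4}
\end{align}
If $C_z^+$ is empty, we omit \eqref{s3} and drop $V(\ov y)$ from \eqref{s4}. Clauses \eqref{s2} and \eqref{s3} are guarded. Clause \eqref{s4} is flat and PG, since $\lnot U(\ov y)$ makes any two of $\ov y$ siblings, and it has fewer variables than $C$. If it is not guarded, we treat it in the same way. This turns $N'$ into a set $N^*$ of guarded clauses and star rules.

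\begin{lemma}\label{lem:star}
Every model of $N'$ expands to a model of $N^*$. A Herbrand interpretation that satisfies the guarded clauses of $N^*$ and the top instances of its star rules satisfies $N'$.
\end{lemma}
\begin{proof}
For the first claim, define $J$ as $\lnot C_z^-$, define $U$ as $\exists z\,J$, and define $V$ as $\forall z(J\to C_z^+)$. Then \eqref{s1}--\eqref{s3} hold, and \eqref{s4} follows from $C$.

For the second, we show by induction on the number of variables that each replaced clause $C$ is true. Suppose that $C\theta$ is false, and choose $z$ with $\dep(z\theta)$ maximal. Then $\theta$ gives a top instance of \eqref{s1}, so $J(z,\ov y)\theta$ is true. By \eqref{s2}, $U(\ov y)\theta$ is true. By \eqref{s3}, $V(\ov y)\theta$ is false if it is present. So \eqref{s4} is false, a contradiction.
\end{proof}

In Example~\ref{ex:main}, choosing $z_1$ gives the star rule $\lnot R(z_1,z_2)\lor J(z_1,z_2)$ and the guarded clauses $\lnot J(z_1,z_2)\lor U(z_2)$ and $\lnot U(z_2)\lor\lnot R(z_2,z_3)$. In place of the unguarded resolvent we now derive the guarded clause $\lnot G(x,y)\lor P(g(x,y))\lor U(g(y,x))$.

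\subsection{Closure of Guarded Clauses}
One lemma describes the unifiers of all three rules.

\begin{lemma}\label{lem:unify}
Let $C_0$ be a flat clause and let $C_1,\dots,C_p$ be non-flat covering clauses, all variable-disjoint. For $i\ge1$ let $t_i$ be a deepest term of $C_i$, and assume $\dep(t_1)\ge\dep(t_i)$. Let $\sigma$ be an mgu of a set of equations between terms of these clauses. Assume that $t_1\sigma=\dots=t_p\sigma$, and that each variable of $C_0$ is equated with a term of some $C_i$ with $i\ge1$. Put $C=(C_0\lor\dots\lor C_p)\sigma$. Then
\begin{enumerate}
\item $\sigma$ maps the variables of $C_1$ to variables and constants,
\item $C$ is covering, $\var(C)=\var(C_1\sigma)$ and $\dep(C)=\dep(C_1)$, and
\item the breadth of $C$ is at most the largest breadth of a $C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\ge1$ let $e_i=\max_{x\in\var(C_i)}\dep(x\sigma)$. By \eqref{eq:depth}, $e_1\le e_i$.

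1. Suppose that a position belongs to both $t_i$ and $t_1$, and that $t_i$ has a compound term there. Its image under $\sigma$ is deeper than $e_1$. So $t_1$ also has a compound term there, with the same head symbol. By induction from the root, every position of $t_i$ is a position of $t_1$.

Define a substitution $\rho$ that fixes $\var(C_1)$. For $i\ge2$, it maps each variable of $C_i$ to the subterm of $t_1$ at a position where that variable occurs in $t_i$. It maps each variable of $C_0$ to $s\rho$, where $s$ is a term of some $C_i$, $i\ge1$, with which the variable is equated. Then $\rho\sigma=\sigma$. For any term $s$ of the given clauses, $s\rho$ has its variables in $\var(C_1)$. Moreover, a subterm of $s\rho$ is compound iff its image under $\sigma$ is deeper than $e_1$.

Define $\kappa$ on $\var(C_1)$ as follows. If $x\sigma$ is a constant, let $x\kappa$ be this constant. Otherwise let $x\kappa$ be a fixed representative of $\{x'\in\var(C_1)\mid x'\sigma=x\sigma\}$. Let $u,u'$ be subterms of terms $s\rho,s'\rho$ with $u\sigma=u'\sigma$. By the last paragraph they are both compound or both flat. Induction on $u$ now gives $u\kappa=u'\kappa$. Thus $\rho\kappa$ is a unifier, and it maps $\var(C_1)$ to flat terms. So does the more general unifier $\sigma$.

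2. By part 1, $t=t_1\sigma$ is covering, has the depth of $t_1$, and has at most its breadth. For $x\in\var(C_i)$ with $i\ge1$, the term $x\sigma$ is a subterm of $t_i\sigma=t$. Hence every compound term of $C$ is a subterm of $t$, or is $s\sigma$ for a compound term $s$ of some $C_i$. In the second case $\var(s\sigma)=\var(t_i\sigma)$, and $\dep(s\sigma)\le\dep(t_i\sigma)$ by \eqref{eq:depth}. Every variable of $C$ occurs in $t$, so the claims follow.

3. Consider such a term $s\sigma$. For $j>e_i$, its subterms of depth $j$ are images of subterms of $s$ of depth $j-e_i$. For $1\le j\le e_i$, they lie inside terms $x\sigma$ and so are subterms of $t$.
\end{proof}

\begin{lemma}\label{lem:closure}
Every conclusion of the calculus is a guarded clause. Its depth, breadth and number of variables are at most the respective maxima over its guarded premises.
\end{lemma}
\begin{proof}
Eligible positive literals are non-flat. We apply Lemma~\ref{lem:unify} to the non-flat premises, numbered so that $C_1$ is deepest.

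For factoring, $p=1$ and $C_0$ is empty. For resolution with a flat premise, $p=1$ and $C_0$ is that premise, whose variables all occur in the resolved guard. For resolution between non-flat premises, take the position of a deepest argument of $A\sigma=B\sigma$. By \eqref{eq:depth}, both premises have a deepest term there, so the lemma applies with $p=2$ and $C_0$ empty. For star resolution, $C_0$ is the star rule and the $t_i$ are the terms matching its centre.

If $C_1$ is ground, so is the conclusion. Otherwise the guard of $C_1$ is flat and hence not resolved upon. Its instance is flat and contains all variables of the conclusion. The remaining claims follow from parts 1--3 of Lemma~\ref{lem:unify}.
\end{proof}

\subsection{Refutational Completeness and Termination}
Let $S$ be the saturation of $N^*$. Let $\Pi(N)$ consist of the flat members of $S$, including the star rules read as ordinary clauses. All variables of these clauses occur in negative literals, so $\Pi(N)$ is a disjunctive Datalog program with constraints. The next proof adapts the model construction of \cite{BG01}.

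\begin{theorem}[Refutational Completeness]\label{thm:complete}
Let $\DB$ be a database that contains no symbol introduced by the translations. Then $N\cup\DB$ is satisfiable iff $\Pi(N)\cup\DB$ is satisfiable.
\end{theorem}
\begin{proof}
The direction from left to right follows from Lemmas~\ref{lem:trans} and~\ref{lem:star} and soundness.

For the converse, include the constants of $\DB$ in $\Con$. Let $I_0$ be a set of flat ground atoms that satisfies $\DB$ and all instances of $\Pi(N)$ over $\Con$. Choose a well-ordering $\prec$ of the ground atoms in which shallower atoms come first. Extend it to literals by $A\prec\lnot A\prec B$ for $A\prec B$, and to clauses as multisets.

We extend $I_0$ to an interpretation $I$ by going through the non-flat ground atoms in order. An atom $A$ is added if some non-flat clause $D\lor B\in S$ has a ground instance with $B\theta=A$ such that $D\theta$ is false and contains only atoms smaller than $A$. We say that this instance \emph{produces} $A$. Then $D\theta$ is false in $I$, and $B$ is eligible by \eqref{eq:depth}.

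Suppose that some guarded clause of $S$ is false in $I$, and let $C\theta$ be a least false ground instance of such a clause. By the choice of $I_0$, it is not flat. If $C$ is flat, let $L$ be its eligible guard. Otherwise let $L$ be a literal for which $L\theta$ is greatest in $C\theta$. In both cases $L$ is eligible and $L\theta$ is non-flat.
\begin{itemize}
\item If $L$ is negative, the atom of $L\theta$ was produced. Resolution with the producing clause gives a conclusion with a smaller false instance.
\item If $L$ is positive and $L\theta$ occurs more than once in $C\theta$, factoring gives a conclusion with a smaller false instance.
\item If $L$ is positive and $L\theta$ occurs once, then $C\theta$ produces $L\theta$ and so is true.
\end{itemize}
Since $S$ is saturated, each case is contradictory. So $I$ satisfies all guarded clauses of $S$.

Now take a top instance of a star rule in which $A_1\theta,\dots,A_p\theta$ are true. If the centre is mapped to a constant, the instance is flat and holds in $I_0$. Otherwise each $A_i\theta$ is non-flat and is produced by some $(D_i\lor B_i)\theta_i$. The image of the centre is a deepest argument of $B_i\theta_i$, so condition ii) of star resolution holds by \eqref{eq:depth}. The conclusion of this inference is true in $I$, and all $D_i\theta_i$ are false. Hence $J\theta$ is true.

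By Lemma~\ref{lem:star}, $I$ satisfies $N'\cup\DB$. Lemma~\ref{lem:trans} gives a model of $N\cup\DB$.
\end{proof}

Let \emph{PG-Res} be the procedure that computes $\Pi(N)$ and then applies propositional resolution to its ground instances over $\Con$. We can now prove our first main result.

\begin{theorem}\label{thm:decide}
\emph{PG-Res} decides satisfiability of a set of PG clauses of size $n$ and width $w$ in time $2^{n^{O(w^4)}}$. The problem is 2EXPTIME-complete, also for Horn sets, and it is EXPTIME-complete for each fixed width $w\ge3$.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{thm:complete} with $\DB=\emptyset$.

Step iii) of \emph{PG-Trans} creates $n^{O(w)}$ clauses, and \emph{Star-Trans} creates $O(w!)$ clauses from each flat clause. So $N^*$ has size $n^{O(w)}$. It has $O(n)$ constants and function symbols, and its arities are at most $w+1$. Its guarded clauses have depth, breadth and number of variables at most $w$. By Lemma~\ref{lem:closure}, so do all derived clauses.

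Fix $w$ variables. A term within these bounds has at most $w^2$ distinct compound subterms. Each is described by a symbol and at most $w$ references to variables, constants or other subterms. So there are $n^{O(w^3)}$ such terms, and at most $M=n^{O(w^4)}$ atoms. We may assume that $M$ also bounds the size of $N^*$ and the length of each atom. Up to variants, at most $4^M$ clauses are derived. An inference has at most $M$ premises, so there are $2^{O(M^2)}$ inferences, each taking time polynomial in $M$. The propositional phase involves at most $M$ atoms. This gives the time bound, which is doubly exponential because $w=O(n)$.

BCQ answering for guarded existential rules is 2EXPTIME-hard \cite{CGK13}, and Skolemisation turns its instances into Horn PG sets. Concept satisfiability with respect to $\mathcal{ALC}$ TBoxes is EXPTIME-hard \cite{BHLS17}, and the structural translation turns its instances into PG sets of width at most $3$.
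\end{proof}

The breadth bound matters here. Bounding the depth alone would leave doubly exponentially many terms, and hence triply exponentially many clauses.

\section{Querying Positively Guarded Clauses}
\subsection{Query Answering and Rewriting}
Our second main result applies in particular to the loosely guarded clauses of \cite{ZS20} and \cite{dNdR03}, whether or not they are Horn.

\begin{theorem}\label{thm:query}
Let $\Sigma$ be a finite set of PG clauses, $q$ a union of BCQs and $\DB$ a database.
\begin{enumerate}
\item \emph{PG-Res} decides $\Sigma\cup\DB\models q$ in doubly exponential time.
\item From $\Sigma$ and $q$ alone, it computes in doubly exponential time a disjunctive Datalog program $\Pi$ such that $\Sigma\cup\DB\models q$ iff $\Pi\cup\DB\models\bot$. If $\Sigma$ is Horn, so is $\Pi$.
\item For fixed $\Sigma$ and $q$ the problem is in coNP, and it is in PTIME if $\Sigma$ is Horn. Both bounds are optimal.
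\end{enumerate}
\end{theorem}
\begin{proof}
The negation of $q$ is a set of negative clauses. Theorem~\ref{thm:decide} therefore gives part 1. For part 2, take $\Pi=\Pi(\Sigma\cup\lnot q)$ and use Theorem~\ref{thm:complete}. The translations and the inference rules preserve Horn clauses. In particular, \eqref{s4} contains $V(\ov y)$ only when the positive literal of $C$ has moved to \eqref{s3}.

For fixed $\Pi$, the ground instances of $\Pi\cup\DB$ over its constants form a propositional clause set of polynomial size, which is Horn if $\Pi$ is. This gives the upper bounds in part 3. For the lower bounds, non-3-colourability is expressed by $\lnot V(x)\lor C_1(x)\lor C_2(x)\lor C_3(x)$ with a query asking for a monochromatic edge. The PTIME-complete path system problem is expressed by $\lnot T(x,y,z)\lor\lnot P(y)\lor\lnot P(z)\lor P(x)$ with a ground atomic query.
\end{proof}

\subsection{The Shape of Herbrand Models}\label{sec:shape}
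To answer queries over finite models, we first describe which ground terms can occur together in an atom. Fix $d\ge1$. For a finite set $X$ of compound ground terms, let $\Cov(X)$ be the least set containing every term $f(\ov u)$ such that
\begin{itemize}
\item all of $\ov u$ lie in $X\cup\Con\cup\Cov(X)$, and
\item $\ov u$ includes all members of $X$ or some member of $\Cov(X)$.
\end{itemize}
The members of $\Cov(X)$ are deeper than $\dep(X)$. Put
\[
[X]=X\cup\Con\cup\{u\in\Cov(X)\mid\dep(u)\le\dep(X)+d\}.
\]
The \emph{admissible} sets are defined inductively: $\emptyset$ is admissible, and so is every subset of $[Y]\setminus\Con$ for admissible $Y$. Write $u\sim v$ if $u,v\in[X]$ for some admissible $X$. A \emph{clique} is a set or tuple of terms any two of which, possibly equal, are related by $\sim$. If $u\sim u$, the \emph{bag} of $u$ is
\[
L(u)=\{v\mid v\sim u,\ \dep(v)\le\dep(u)\}.
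\]

\begin{lemma}\label{lem:bags}
\begin{enumerate}
\item Every bag is a clique containing $\Con$, and the sizes of bags are bounded.
\item The compound members of a clique form an admissible set $X$. If $A$ is a covering atom of depth at most $d$ and $\theta$ maps $\var(A)$ onto this clique, then $t\theta\in[X]$ for every term $t$ of $A$.
\item If $d=1$, $u\sim u$ and $u$ is compound, then $L(u)\subseteq[X]$, where $X$ is the set of compound arguments of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bag of a constant is $\Con\subseteq[\emptyset]$. Let $u$ be compound. Call an admissible $X$ a \emph{base} if $u\in[X]\setminus X$.

Each $v\in L(u)$ lies in $[X]$ for some base $X$. Indeed, choose an admissible $X$ with $u,v\in[X]$ that is generated as early as possible. If $u\in X$, then $\dep(v)\le\dep(X)$ and so $v\in X\cup\Con$. Then $u,v\in[Y]$ for an earlier $Y$, which is impossible.

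Let $X_0$ be a base of least depth, and let $X$ be any base. Descend through $u$ and stop at the first subterms of depth at most $\dep(X)$. The compound terms reached are exactly the members of $X$. Hence $\dep(X)=\dep(X_0)$ implies $X=X_0$. Now let $\dep(X)>\dep(X_0)$. All subterms of $u$ deeper than $\dep(X_0)$ lie in $\Cov(X_0)$, and each member of $X$ is an argument of such a subterm. So $X\subseteq X_0\cup\Cov(X_0)$, and a deepest member of $X$ lies in $\Cov(X_0)$. By induction, $\Cov(X)\subseteq\Cov(X_0)$.

Since $\dep(u)\le\dep(X_0)+d$, we obtain $L(u)\subseteq[X_0]$. As $\Cov(X_0)$ is non-empty, $|X_0|$ is at most the largest arity. This bounds $|[X_0]|$ and proves part 1. If $d=1$, then $X_0$ is the set of compound arguments of $u$, which proves part 3.

A non-empty clique lies in the bag of a deepest member, hence in $[Y]$ for some admissible $Y$. So its compound members form an admissible set. The rest of part 2 follows by induction on $t$, using \eqref{eq:depth}.
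\end{proof}

To \emph{trim} a Herbrand interpretation is to delete all atoms whose arguments do not form a clique.

\begin{corollary}\label{cor:trim}
Trimming preserves the truth of every PG clause whose negative literals are flat and whose positive literals are covering and have depth at most $d$.
\end{corollary}
\begin{proof}
Suppose that the negative literals of a ground instance are false after trimming. Then the variables of each positive literal are mapped to a clique. By Lemma~\ref{lem:bags}, none of these positive literals was deleted.
\end{proof}

\subsection{Querying over Finite Models}\label{sec:finite}
Let $N$ be a satisfiable finite PG set, and let $d\ge1$ bound the depth of $N'$. By Lemma~\ref{lem:trans} and Corollary~\ref{cor:trim}, $N'$ has a trimmed Herbrand model $\sM$. Choose $m\ge2$ that bounds all arities and also bounds $|\Con|$ plus the number of distinct terms of any clause of $N'$. A formula over the signature and $\sim$ is \emph{small} if it has quantifier rank at most $m$ and its terms have depth at most $d$.

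Call the deepest members of a bag $L$ its \emph{top} members, and the others its \emph{lower} members. Since bags are cliques, $L(v)=L$ for each top member $v$. Write $L\to L(v)$ for each lower member $v$. Arrows decrease depth and have bounded out-degree. So we can colour the bags greedily, by increasing depth and with finitely many colours, such that the ends of every directed path of length between $1$ and $m$ have different colours.

Fix an enumeration of each bag. The \emph{label} $\tau_0(L)$ records the colour and size of $L$, the positions of its top members, and the small formulae that its enumeration satisfies in $\sM$. There are finitely many labels. Define
\begin{align*}
\tau_j(u)&=\big(\tau_j(L(u)),\ \text{the position of $u$ in $L(u)$}\big),\\
\tau_{j+1}(L)&=\big(\tau_0(L),\ \text{the list of $\tau_j(v)$ for the lower members $v$ of $L$}\big).
\end{align*}
Each $\tau_j$ takes finitely many values. A value $\alpha=\tau_j(u)$ determines $\tau_i(u)$ for $i\le j$, which we write as $\alpha|_i$.

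\begin{lemma}\label{lem:types}
\begin{enumerate}
\item $\tau_0$ is injective on every clique.
\item Let $\tau_j(u)=\tau_j(u')$ with $j\ge1$. The position-preserving bijection $L(u)\to L(u')$, called \emph{transport}, maps $u$ to $u'$ and top members to top members. It preserves small formulae and $\tau_{j-1}$, and on top members it preserves $\tau_j$.
\item Let $u_i\sim v_i$ and $\dep(u_i)\ge\dep(v_i)$ for $1\le i\le p$, where $p\le m$. If $\tau_m(v_i)=\tau_m(u_{i+1})$ for all $i$, with $u_{p+1}=u_1$, then none of these inequalities is strict.
\item Let $\ov u,\ov u'$ be cliques with $\tau_m(u_i)=\tau_m(u_i')$ for all $i$. Then they have their deepest entries at the same indices, and they satisfy the same small formulae.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Two distinct members of equal depth have different positions in the same bag. Two members of different depths have bags joined by an arrow, and hence of different colours.

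2. This is immediate from the definitions.

3. Put $w_1=u_1$. Given $w_i$ with $\tau_{m-i+1}(w_i)=\tau_{m-i+1}(u_i)$, let $w_{i+1}\in L(w_i)$ be the transport of $v_i\in L(u_i)$. Then $\tau_{m-i}(w_{i+1})=\tau_{m-i}(u_{i+1})$. If the $i$th inequality is strict, then $L(w_i)\to L(w_{i+1})$. Otherwise the two bags are equal. As $L(w_1)$ and $L(w_{p+1})$ have the same colour, no arrow occurs.

4. By part 3 with $p=2$, we cannot have both $\dep(u_i)\ge\dep(u_k)$ and $\dep(u_k')>\dep(u_i')$. By symmetry the deepest indices agree. Let $i$ be one of them. By part 1, transport from $L(u_i)$ to $L(u_i')$ maps each $u_k$ to $u_k'$.
\end{proof}

We now define a finite structure $\sF$. Let $r=2m+1$, and let the domain be $\{\tau_r(u)\mid u\sim u\}$. A \emph{lift} of a tuple $\ov\alpha$ over this domain is a clique $\ov u$ such that $\tau_{r-1}(u_i)=\alpha_i|_{r-1}$ for all $i$, and $\tau_r(u_i)=\alpha_i$ for the deepest $u_i$. Call $\ov\alpha$ \emph{linked} if every pair of its entries has a lift.

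\begin{lemma}\label{lem:lift}
Every linked tuple of length at most $m$ has a lift.
\end{lemma}
\begin{proof}
The empty tuple lifts itself. Otherwise choose a lift for each pair of indices. If every index were strictly shallower in one of its pairs, we would obtain a cycle contradicting Lemma~\ref{lem:types}.3. So some index $i$ is deepest in all its pairs. Choose $u$ with $\tau_r(u)=\alpha_i$, and transport these pairs into $L(u)$. Their images form a lift.
\end{proof}

Fix a representative bag for each value of $\tau_r$ on bags. A non-empty lift is \emph{canonical} if the bag of its deepest entries is a representative. Any lift can be transported to a canonical one, which is unique by parts 4 and 1 of Lemma~\ref{lem:types}. A subtuple of a canonical lift that contains a deepest entry is again a canonical lift. The symbols are interpreted in $\sF$ as follows.
\begin{itemize}
\item A constant $c$ denotes $\tau_r(c)$.
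\item $P(\ov\alpha)$ holds iff $\ov\alpha$ is linked and its lifts satisfy $P$ in $\sM$. By Lemma~\ref{lem:types}.4, all lifts agree.
\item If $\ov\alpha$ is linked and has canonical lift $\ov u$, then $f(\ov\alpha)=\tau_r(f(\ov u))$. This is defined by Lemma~\ref{lem:bags}.2. On all other tuples, $f$ returns $\tau_r(t)$ for a fixed ground term $t$ of depth $1$.
\end{itemize}
Every bag contains $\Con$. Hence the value of a constant $c$ is linked with every element. By Lemma~\ref{lem:types}.1, it always lifts to $c$, and $\sF$ is free.

\begin{lemma}\label{lem:flat}
$\sF$ satisfies the flat clauses of $N'$.
\end{lemma}
\begin{proof}
Suppose that an assignment $\alpha$ falsifies such a clause $C$ in $\sF$. A \emph{$j$-witness} for a formula is an assignment $y\mapsto u_y$ of its free variables that satisfies it in $\sM$, has a clique as its image, and has $\tau_j(u_y)=\alpha(y)|_j$ for each $y$.

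Let $\Psi$ be the set of complements of the literals of $C$. The arguments of each negative literal of $C$ are linked under $\alpha$, because its atom is true. Since $C$ is PG, the arguments of each positive literal are linked too. By Lemma~\ref{lem:lift} and the definition of $\sF$, every member of $\Psi$ has a $2m$-witness.

We eliminate the free variables of $\Psi$ one at a time. Suppose that each member has a $j$-witness, where $j>m$. By Lemma~\ref{lem:types}.3, some free variable $z$ is deepest in every witness in which it occurs. Transport all these witnesses into the bag of one value of $z$. They become $(j-1)$-witnesses, and they agree on shared variables by Lemma~\ref{lem:types}.1. Together they give a $(j-1)$-witness for $\exists z\,\psi$, where $\psi$ is the conjunction of the members of $\Psi$ in which $z$ is free. Replace these members by $\exists z\,\psi$.

There are at most $m$ steps. So all formulae stay small, and $j>m$ holds before each step. At the end, $\Psi$ is a set of sentences true in $\sM$, and their conjunction is equivalent to the existential closure of $\lnot C$. This contradicts $\sM\models C$.
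\end{proof}

\begin{lemma}\label{lem:gen}
$\sF$ satisfies the generating clauses of $N'$.
\end{lemma}
\begin{proof}
Take a generating clause $\lnot G\lor A$ and an assignment that makes $G$ true in $\sF$. Let $T$ consist of all constants and all terms of $A$. Let $T_j$ be its members of depth at most $j$, and let $\ov\alpha^j$ be the tuple of their values in $\sF$. Let $\Phi_j$ be the small formula obtained from
\[
A\land\bigwedge_{s,t\in T}s\sim t
\]
by replacing each maximal occurrence of a term $t\in T_j$ by a variable $y_t$. We prove the following for $j=0,\dots,\dep(A)$:
\begin{quote}
$\ov\alpha^j$ is linked and has a lift $(u_t)_{t\in T_j}$ that satisfies $\Phi_j$, such that each term of $A$ of depth $j+1$ has an argument $s$ for which $u_s$ is a deepest entry.
\end{quote}

For $j=0$, the tuple is linked because $G$ is true. A lift satisfies $G$ in $\sM$, so it satisfies $\Phi_0$ by Lemma~\ref{lem:bags}.2. Either some variable has a deepest entry or all entries are constants. As the terms of depth $1$ have all variables of $A$ as arguments, the last condition holds.

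Assume the claim for some $j<\dep(A)$. By Lemma~\ref{lem:types}.4, we may take the lift to be canonical. For each $t=f(s_1,\dots,s_k)\in T$ of depth $j+1$, put $u_t=f(u_{s_1},\dots,u_{s_k})$. The arguments include a deepest entry, so they form the canonical lift of the values of $s_1,\dots,s_k$. Hence $t$ has the value $\tau_r(u_t)$ in $\sF$. By $\Phi_j$, the extended tuple is a clique that satisfies $\Phi_{j+1}$. Its deepest entries are exactly the new ones. It is therefore a lift of $\ov\alpha^{j+1}$, and it restricts to a lift of every pair that involves a new entry. The other pairs have lifts by induction. Each term of depth $j+2$ has an argument of depth $j+1$, so the claim holds for $j+1$.

For $j=\dep(A)$, the values of the arguments of $A$ are linked, and the corresponding entries of the lift satisfy the predicate of $A$. By Lemma~\ref{lem:types}.4, $A$ is true in $\sF$.
\end{proof}

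Thus $\sF$ is a finite free model of $N'$. With Lemma~\ref{lem:trans} we obtain our third main result.

\begin{theorem}\label{thm:fmp}
Every satisfiable finite set of PG clauses has a finite model. Hence a union of BCQs holds in all finite models of such a set iff it holds in all its models, and \emph{PG-Res} decides both problems.
\end{theorem}

\section{Equality}\label{sec:eq}
We now allow equations $s\approx t$. An atom is \emph{shallow} if none of its non-ground compound terms is an argument of another compound term. For a clause $C$, let $C^-$ consist of its negative literals that are not equations.

\begin{definition}
A clause $C$ is \emph{PG$_\approx$} if, for every literal outside $C^-$, its atom $A$ is shallow and $C^-\lor A$ is PG.
\end{definition}

The literals of $C^-$ are still arbitrary. We reduce this class to PG clauses without equality.

Let $N$ be a finite PG$_\approx$ set of size $n$ and width $w$. For each literal $s\not\approx t$ of a clause $C$, add the clause $C^-\lor W(s,t)$, where $W$ is fresh. Replace $\approx$ by a fresh predicate symbol $E$ and apply \emph{PG-Trans}. Finally, for each compound $g=f(g_1,\dots,g_k)\in K$, add
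\begin{equation}\label{eq:ground}
\lnot F_f(\hat g,\hat g_1,\dots,\hat g_k)\lor E(f(\hat g_1,\dots,\hat g_k),\hat g).
\end{equation}
The result $N'$ consists of flat PG clauses and generating clauses of depth $1$. Call a structure \emph{strict} if $E$ is the identity in it.

\begin{lemma}\label{lem:strict}
$N$ has a model iff $N'$ has a strict model. The same holds for finite models.
\end{lemma}
\begin{proof}
A model of $N$ expands as in Lemma~\ref{lem:trans}, with $W$ total. Conversely, let $\sB$ be a strict model of $N'$. Define $\sA$ as in that lemma, but without case (a). By \eqref{eq:ground}, each $g\in K$ denotes $\hat g$. The proof of the lemma, with $\theta$ always the identity, shows that $\sA$ satisfies $N$ and the clauses for $W$ when $\approx$ is read as $E$. Now $E$ differs from the identity only at $(*,*)$. If $C^-$ is false, the clauses for $W$ ensure that no side of a negative equation of $C$ has value $*$. So $\sA$ is a model of $N$.
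\end{proof}

Take a fresh predicate symbol $\Adj$. For a list $\ov x$ of distinct variables, let $\Gamma(\ov x)$ be the disjunction of all $\lnot\Adj(x_i,x_j)$, including $i=j$. Let $T(\ov x)$ consist of $\ov x$, the constants, and the terms of depth $1$ whose variables are exactly $\ov x$. Let $N''$ be $N'$ together with the following clauses:
\begin{enumerate}
\item[(E1)] $\Gamma(\ov x)\lor\Adj(s,t)$, for $0\le|\ov x|\le w$ and $s,t\in T(\ov x)$;
\item[(E2)] $\lnot\Adj(x,x)\lor E(x,x)$;
\item[(E3)] $\Gamma(\ov x,y)\lor\lnot E(x_i,y)\lor\lnot P(\ov x)\lor P(\ov x)\{x_i\mapsto y\}$, for each predicate symbol $P$ of $N'$, including $E$, and each argument position $i$;
\item[(E4)] $\Gamma(\ov x)\lor\lnot E(c,c')\lor E(s,s')$, where $|\ov x|\le w$, $s\in T(\ov x)$, and $s'$ results from $s$ by replacing one occurrence of the constant $c$ by the constant $c'$.
\end{enumerate}
This is a PG set without equality, of size $n^{O(w)}$ and width $O(w)$.

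\begin{lemma}\label{lem:eq}
If $N'$ has a strict model, then $N''$ is satisfiable. If $N''$ is satisfiable, then $N'$ has a finite strict model.
\end{lemma}
\begin{proof}
For the first claim, make $\Adj$ total.

For the second, let $d=1$ and take a trimmed Herbrand model of $N''$. By (E1) and induction on admissible sets, $\Adj$ holds for all pairs in each $[X]$. Here we use that $[X]=X\cup\Con$ when $|X|>w$. So $\Adj$ coincides with $\sim$. By (E2) and (E3), on each clique $E$ is an equivalence that respects the predicates of $N'$.

We choose a set $\Delta$ of terms by increasing depth. First put one constant from each $E$-class of $\Con$ into $\Delta$. Then consider each clique $X$ of compound members of $\Delta$, including $X=\emptyset$. From each $E$-class of $[X]$ that is disjoint from $X\cup\Con$, put one term into $\Delta$. A term can be chosen only for one $X$, namely its set of compound arguments.

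The relation $E$ is the identity on $\Delta$. Indeed, let $E(u,v)$ hold with $u,v\in\Delta$ and $\dep(v)\le\dep(u)$. If $u$ is a constant, then $u=v$. Otherwise $u$ was chosen for some $X$, and $v\in[X]$ by Lemma~\ref{lem:bags}.3. Their class is disjoint from $X\cup\Con$, so $v$ was chosen for $X$ too, and $u=v$. Consequently each class of each such $[X]$ contains exactly one member of $\Delta$, its \emph{representative}.

Let $\sM$ have domain $\Delta$ and the induced relations. A constant denotes its representative. If $\ov u$ is a clique in $\Delta$ with set of compound members $X$, let $f^{\sM}(\ov u)$ be the representative of the term $f(\ov u)$ in $[X]$. Other function values are arbitrary. Replacing constants by their representatives does not change the truth of an atom, so $\sM$ satisfies the flat clauses of $N'$.

Suppose that $\theta$ satisfies the atom $G$ of a generating clause $\lnot G\lor A$ in $\sM$. Let $X$ be the set of compound values of $\theta$. Then $A\theta$ is true in the Herbrand model, and its arguments lie in $[X]$. By (E4), each is $E$-equivalent to its value in $\sM$. So $A$ is true in $\sM$, and $\sM$ is a strict model of $N'$.

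Now apply the construction of Section~\ref{sec:finite} to $\sM$, with $\sim$ and the bags restricted to $\Delta$. On a clique $\ov u$, the value $f^{\sM}(\ov u)$ is an entry of $\ov u$, a constant, or a term of depth $\dep(\ov u)+1$. We make one change: if $\ov u$ is the canonical lift of a linked tuple $\ov\alpha$ and $f^{\sM}(\ov u)=u_i$, we put $f^{\sF}(\ov\alpha)=\alpha_i$. This is unambiguous. If $u_i=u_k$, a lift of $(\alpha_i,\alpha_k)$ has equal entries by Lemma~\ref{lem:types}.1, and so $\alpha_i=\alpha_k$.

Lemmas~\ref{lem:types}--\ref{lem:flat} are unaffected. The induction in Lemma~\ref{lem:gen} has a single step. In that step, each new entry either is one level deeper, as before, or repeats an old entry both in the lift and in $\sF$. So the extended tuple is again a lift of a linked tuple, and $\sF\models N'$. Finally, $E(\alpha,\beta)$ holds in $\sF$ iff $(\alpha,\beta)$ has a lift $(u,u)$, that is, iff $\alpha=\beta$.
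\end{proof}

Lemmas~\ref{lem:strict} and~\ref{lem:eq} and Theorem~\ref{thm:decide} give:

\begin{theorem}\label{thm:eq}
Applied to $N''$, \emph{PG-Res} decides satisfiability of a PG$_\approx$ set $N$ in time $2^{n^{O(w^5)}}$. Every satisfiable finite PG$_\approx$ set has a finite model.
\end{theorem}

This covers the fragments of \cite{ZS23,Z21}, within the optimal time bound of \cite{BtCS15}. The formulae of CGNF are built from flat atoms and equations using $\land$, $\lor$, $\exists$ and negations $\gamma\land\lnot\psi$. Here $\gamma$ is a possibly existentially quantified conjunction of atoms, and any two distinct free variables of $\psi$ occur together in one of these atoms.

\begin{corollary}
\emph{PG-Res} decides satisfiability of CGNF sentences with equality and constants in doubly exponential time.
\end{corollary}
\begin{proof}
We use the usual structural translation. Replace each $\lnot\psi(\ov x)$ by a fresh atom $P_\psi(\ov x)$. Each $\psi$ is then equivalent to a formula $\bigvee_i\exists\ov y\,q_i$, where the $q_i$ are conjunctions of atoms. With fresh predicate symbols $W_i$ and Skolem functions $\ov f_i$, take the clauses
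\[
\lnot P_\psi(\ov x)\lor\lnot q_i,\qquad
\lnot\gamma\lor P_\psi(\ov x)\lor\bigvee_iW_i(\ov x),\qquad
\lnot W_i(\ov x)\lor A\{\ov y\mapsto\ov f_i(\ov x)\}
\]
for all $i$ and all atoms $A$ of $q_i$. They make $P_\psi$ equivalent to $\lnot\psi$ wherever $\gamma$ holds. For the sentence itself, take $\bigvee_iW_i$ and the clauses of the third kind.

Add $\lnot\Dom(x)$ to each clause for each of its variables. Add $\Dom(c)$ for each constant, and $\lnot W_i(\ov x)\lor\Dom(f(\ov x))$ for each $f$ in $\ov f_i$. Remove negative equations with a variable side by substitution. The result is a PG$_\approx$ set. A model of the sentence expands to a model of it, and a model of it restricts on $\Dom$ to a model of the sentence. Its size is exponential and its width is polynomial, so Theorem~\ref{thm:eq} applies.
\end{proof}

\section{Limits of Decidability}
Our last result concerns relaxations of the conditions on positive literals.

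\begin{theorem}\label{thm:limits}
Fix one clause $C^*$ of any of the following kinds:
\begin{enumerate}
\item $\lnot G(\ov x,y)\lor P(s,y)$, where $s$ is a non-ground compound term with variables $\ov x$, and $y$ is not among $\ov x$;
\item a flat clause $\lnot G_1\lor\dots\lor\lnot G_p\lor A$ with pairwise distinct predicate symbols that is not PG;
\item $\lnot G(x)\lor f(g(x))\approx g(f(x))$.
\end{enumerate}
Then satisfiability of $N\cup\{C^*\}$ is undecidable for finite sets $N$ of Horn PG clauses without equality.
\end{theorem}
\begin{proof}
We reduce from the halting problem for two-counter machines started with empty counters \cite{M67}. Let $0$ be a fresh constant, and let $\suc(x)$ be a compound term whose only variable is $x$. Take the clauses
\[
\Num(0),\quad\lnot\Num(x)\lor\Num(\suc(x)),\quad\lnot\Num(x)\lor S(x,\suc(x)),\quad Q_{\mathit{start}}(0,0),\quad\lnot Q_{\mathit{halt}}(x,y).
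\]
An increment of the first counter, leading from state $i$ to state $j$, becomes
\[
\lnot Q_i(x,y)\lor\lnot S(x,x')\lor\lnot R(x',y)\lor Q_j(x',y).
\]
A decrement uses $S(x',x)$ instead, and a zero test becomes $\lnot Q_i(0,y)\lor Q_j(0,y)$. The second counter is symmetric. All these clauses are Horn and PG.

Suppose we add definite clauses, with heads other than $\Num$, $S$ and the $Q_i$, that force $R$ on all pairs of numerals. Then the derivable $Q_i$-atoms are exactly the reachable configurations, so the set is unsatisfiable iff the machine halts. In the first two cases it remains to force $R$.

1. Let $\suc(x)$ be $s$ with all variables replaced by $x$. Add $R(0,0)$, $\lnot R(x,y)\lor R(y,x)$, $\lnot R(x,y)\lor G(x,\dots,x,y)$ and $\lnot P(x,y)\lor R(x,y)$.

2. Let $\suc$ be a fresh function symbol. Suppose first that some variable $x$ of $A$ occurs in no $G_i$. Let $\theta$ map $x$ to $h(u,v)$, with $h$ fresh, and all other variables to $0$. Add the ground atoms $G_i\theta$ and the PG clause $\lnot A\theta\lor R(u,v)$.

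Otherwise two distinct variables $x,y$ of $A$ occur together in no $G_i$. Let $\theta$ map all other variables to $0$. Add $G_i\theta$ if it is ground, and add $\lnot\Num(v)\lor G_i\theta$ if its one variable is $v$. Also add $\lnot A\theta\lor R(x,y)$.

3. Here we represent the counter values $(k,l)$ by $f^k(g^l(0))$ and use unary state predicates. Take $G(0)$, $\lnot G(x)\lor G(f(x))$, $\lnot G(x)\lor G(g(x))$, $Q_{\mathit{start}}(0)$ and $\lnot Q_{\mathit{halt}}(x)$. The instructions for the first counter become
\[
\lnot Q_i(x)\lor Q_j(f(x)),\qquad\lnot Q_i(f(x))\lor Q_j(x),\qquad\lnot Q_i(x)\lor\lnot Z_1(x)\lor Q_j(x),
\]
together with $Z_1(0)$ and $\lnot Z_1(x)\lor Z_1(g(x))$. The second counter is symmetric. With $C^*$, the atom of every reachable configuration is entailed, so halting implies unsatisfiability. If the machine does not halt, its reachable configurations define a model on $\mathbb N^2$.
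\end{proof}

Every atom that is not weakly covering contains terms $s$ and $y$ as in case 1. So the weakly covering argument tuples cannot be extended to any larger family that is closed under forming tuples of subterms. Case 2 shows that no further pattern of flat guards can be allowed.

\section{Conclusion and Future Work}
Fixing the top variable before saturation reduces queries and loose guards to star rules, and keeps every derived clause guarded. This gives a worst-case optimal resolution procedure for positively guarded clauses. It answers arbitrary unions of BCQs over loosely guarded clauses of any depth, over all models and over finite models alike.

Some questions remain. We have not implemented the procedure. Since \emph{Star-Trans} is exponential in the number of variables of a clause, an implementation should generate its clauses on demand. With equality, we require negative equations to be shallow and guarded, and we do not obtain a data-independent rewriting. We have also not determined the size of the smallest finite models.

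\end{document}
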